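\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Pisot units and the last digit of the expansion of one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 11R06, 37B10, 11K38}
\keywords{Greedy expansions, Pisot units, finiteness property, shift radix systems, complementary factor}

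\begin{abstract}
If the greedy expansion of $1$ in a Pisot base $q$ is finite, then its last digit is a multiple of the norm of $q$. Akiyama and Gjini conjectured that this digit equals $1$ whenever $q$ is a unit. This is known in degrees at most four.

We disprove the conjecture, and we determine the order of magnitude of its failure. In degree $n$ the last digit is always less than $\sqrt{en}$, and each positive integer up to a constant times $\sqrt n$ is the last digit for a positive proportion of the Pisot units.

Moreover, every positive integer is the last digit for some Pisot units having the finiteness property (F) of Frougny and Solomyak. The method also shows that every $0$--$1$ polynomial with constant term $1$ is the complementary factor of such a base.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Fix a real \emph{base} $q>1$, and set $T(x):=qx-\lfloor qx\rfloor$. Following R\'enyi \cite{R1957}, every $x\in[0,1]$ may be written in the form
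\begin{equation*}
x=\sum_{i=1}^{\infty}\frac{d_i}{q^i},\qquad d_i:=\lfloor qT^{i-1}(x)\rfloor ,
\end{equation*}
and the sequence $(d_i)$ is called the \emph{greedy expansion} of $x$. It is \emph{finite} if $T^N(x)=0$ for some $N$. Parry \cite{P1960} showed that the greedy expansion of $x=1$ determines the set of all greedy expansions in base $q$. If the expansion of $1$ is finite, say $d_1\cdots d_N\,0^{\infty}$ with $d_N\ne0$, then $q$ is called \emph{simple}, and we call
\begin{equation*}
\ell(q):=d_N
\end{equation*}
the \emph{last digit} of $q$.

A \emph{Pisot number} is an algebraic integer $q>1$ whose other conjugates lie in the open unit disc. It is a \emph{Pisot unit} if its norm is $\pm1$. By theorems of Bertrand \cite{Be1977} and Schmidt \cite{Sc1980}, in a Pisot base the expansion of $1$ is finite or eventually periodic. If $x^n-a_1x^{n-1}-\cdots-a_n$ is the minimal polynomial of $q$, then we write
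\begin{equation*}
f_q(z):=1-a_1z-\cdots-a_nz^n .
\end{equation*}
For a simple $q$ we have a factorization
\begin{equation}\label{11}
1-d_1z-\cdots-d_Nz^N=f_q(z)\,G_q(z),\qquad G_q\in\ZZ[z],\quad G_q(0)=1 .
\end{equation}
Up to reversing the order of its coefficients, $G_q$ is the \emph{complementary factor} studied by Boyd \cite{Bo1996}, and we keep this name. If $q$ is a unit, then $\ell(q)$ is the absolute value of the leading coefficient of $G_q$.

The last digit is important for the geometry of the tiles that Thurston \cite{T1989} associated with Pisot units: if $q$ is simple and $\ell(q)=1$, then all these tiles are arcwise connected; see \cite{A2002,AG2005}. Akiyama and Gjini \cite{AG2005} conjectured that
\begin{equation}\label{12}
\ell(q)=1\quad\text{for every simple Pisot unit }q.
\end{equation}
This is obvious for $q<2$. It holds in degree two by Frougny and Solomyak \cite{FS1992}, in degree three by Akiyama \cite{A2000} and Bassino \cite{Ba2002}, and in degree four by \cite{AG2005}. Each of these results rests on a complete list of the expansions of $1$ in the given degree. As far as we know, the conjecture has remained open in all higher degrees.

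Our first theorem shows that \eqref{12} is false, and gives the bound that replaces it. The coefficients of a Pisot unit $q\le Q$ of degree $n$ satisfy $\abs{a_i}\le 2^nQ$ and $a_n=\pm1$, so that for fixed $n$ there are $O(Q^{n-1})$ such units. We say that a property holds for a \emph{positive proportion} of the Pisot units of degree $n$ if, for some $c>0$ and all large $Q$, it holds for at least $cQ^{n-1}$ of them in $(1,Q]$.

\begin{theorem}\label{t11}\mbox{}
\begin{enumerate}[\upshape (i)]
\item Every simple Pisot unit $q$ of degree $n$ satisfies $\ell(q)<\sqrt{en}$.
\item There is an absolute constant $C_0$ with the following property. If $k\ge1$ and $n\ge C_0k^2$ are integers, then a positive proportion of the Pisot units $q$ of degree $n$ are simple and satisfy $\ell(q)=k$.
\end{enumerate}
\end{theorem}

Thus the largest last digit in degree $n$ has the exact order $\sqrt n$.

One might try to save the conjecture by strengthening its hypothesis. A base $q$ has the \emph{finiteness property} (F) of Frougny and Solomyak \cite{FS1992} if every $x\in\ZZ[1/q]\cap[0,1)$ has a finite greedy expansion. A Pisot number with this property is simple, because $T(1)\in\ZZ[1/q]$. However, even (F) puts no restriction on the last digit:

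\begin{theorem}\label{t12}
Let $k\ge1$ be an integer. For every sufficiently large $n$, a positive proportion of the Pisot units $q$ of degree $n$ have property \textup{(F)} and satisfy $\ell(q)=k$.
\end{theorem}

\begin{remark}\label{r13}\mbox{}
\begin{enumerate}[\upshape (i)]
\item The classical sufficient conditions for (F) are $a_1\ge\cdots\ge a_n\ge1$, due to Frougny and Solomyak \cite{FS1992}, and $a_1>a_2+\cdots+a_n$ with all $a_i\ge0$, due to Hollander \cite{H1996}. Both imply $G_q=1$, so they cannot be used here. We replace them by Lemma \ref{l32} below.
\item Theorem \ref{t12} shows that the connectedness of the tiles under (F) cannot be proved in general through the last digit. It does not decide whether these tiles are always connected.
\end{enumerate}
\end{remark}

Boyd \cite{Bo1996} discovered that the complementary factor of a Pisot number need not be cyclotomic, or even reciprocal. The first steps of our construction yield a large class of complementary factors:

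\begin{theorem}\label{t14}
Let $S$ be a polynomial with coefficients in $\{0,1\}$ and $S(0)=1$. For every sufficiently large $n$, a positive proportion of the Pisot units $q$ of degree $n$ have property \textup{(F)} and satisfy $G_q=S$.
\end{theorem}

Let us describe the idea of the proofs. The coefficients of $G_q$ are generated by a linear recurrence with rounding, and the weights of this recurrence may be prescribed almost freely. Owing to the rounding, arbitrarily small weights suffice to generate any given word of zeros and ones. A second group of weights is strongly correlated with this word but not with its shifts, so that it produces a single large term $k$. Its Fourier transform is small, and therefore the Pisot property is preserved. A third group suppresses all later terms. Finally, to obtain (F) we add a small, slowly decreasing geometric tail, which excludes all non-zero periodic solutions.

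The paper is organized as follows. Section \ref{s2} contains the background. In Section \ref{s3} we reduce the construction of bases to a problem on real polynomials. The theorems are proved in Sections \ref{s4}--\ref{s6}, and Section \ref{s7} gives two examples and some open questions.

\section{A review of shift radix systems, and a list of notations}\label{s2}

\subsection{Background results}\label{ss21}

For a power series $P(z)=\sum p_iz^i$ we write $[P]_i:=p_i$ and $\norm{P}:=\sum\abs{p_i}$.

Let $q$ be a Pisot unit of degree $n$. The real polynomial
\begin{equation*}
\chi_q(z):=\frac{f_q(z)}{1-qz}=c_0+c_1z+\cdots+c_{n-1}z^{n-1},\qquad c_0=1,
\end{equation*}
has no zeros in the closed unit disc. Setting $c_n:=0$ we have $qc_{i-1}=a_i+c_i$ for $1\le i\le n$, and hence
\begin{equation}\label{21}
c_i=q^i-a_1q^{i-1}-\cdots-a_i=\sum_{j=i+1}^na_jq^{i-j},\qquad 0\le i<n .
\end{equation}

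Given a real polynomial $\chi=\sum c_iz^i$ with $c_0=1$, by a \emph{cycle} of $\chi$ we mean a periodic sequence $(u_t)_{t\in\ZZ}$ of integers, not all zero, such that
\begin{equation}\label{22}
e_t:=\sum_{i\ge0}c_iu_{t-i}\in[0,1)
\end{equation}
for all $t$. The condition \eqref{22} determines $u_t$ from the preceding terms; this recurrence is called a \emph{shift radix system}. Its relation to greedy expansions is due to Hollander \cite{H1996} and Akiyama et al. \cite{ABBPT2005}. We include the short proof of the two facts that we need.

\begin{lemma}\label{l21}
Let $q$ be a Pisot unit.
\begin{enumerate}[\upshape (i)]
\item If $G\in\ZZ[z]$, $G(0)=1$ and $[\chi_qG]_t\in[0,1)$ for all $t\ge1$, then $q$ is simple and $G_q=G$.
\item If $\chi_q$ has no cycles, then $q$ has property \textup{(F)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $e_t:=[\chi_qG]_t$, so that $e_0=1$. The polynomial
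\begin{equation*}
f_qG=(1-qz)\chi_qG=1-\sum_{t\ge1}(qe_{t-1}-e_t)z^t
\end{equation*}
has integer coefficients. Hence $e_t=T(e_{t-1})$ for all $t\ge1$, and the numbers $qe_{t-1}-e_t$ are the greedy digits of $1$. Since $e_t=0$ for large $t$, the assertion follows.

(ii) By \eqref{21} the numbers $c_0,\ldots,c_{n-1}$ form a $\ZZ$-basis of $\ZZ[q]=\ZZ[1/q]$. Given $x\in\ZZ[1/q]\cap[0,1)$, we may therefore choose integers $u_{1-n},\ldots,u_0$ such that $e_0=x$ in the notation of \eqref{22}. Define the integers $u_1,u_2,\ldots$ by requiring \eqref{22} for all $t\ge1$. Since
\begin{equation*}
qe_{t-1}-e_t=a_1u_{t-1}+\cdots+a_nu_{t-n}-u_t\in\ZZ ,
\end{equation*}
we have $e_t=T^t(x)$. The sequence $(u_t)$ is bounded, because $(e_t)$ is bounded and $\norm{1/\chi_q}<\infty$. Each new term depends only on the preceding $n-1$ terms, so $(u_t)$ is eventually periodic. As there are no cycles, it is eventually zero. Hence $T^t(x)=0$ for large $t$.
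\end{proof}

The parameters of shift radix systems can be approximated by those coming from Pisot numbers; see \cite{ABPT2008}. We need the following version for units.

\begin{lemma}\label{l22}
Let $n\ge3$ and $\varepsilon>0$, and let $\psi=1+p_1z+\cdots+p_{n-2}z^{n-2}$ be a real polynomial without zeros in the closed unit disc. Then a positive proportion of the Pisot units $q$ of degree $n$ satisfy
\begin{equation*}
\norm{\chi_q-\psi}<\varepsilon\qtq{and}[\chi_q]_{n-1}>0 .
\end{equation*}
\end{lemma}

\begin{proof}
Consider any sequence of integer polynomials $f=1-a_1z-\cdots-a_nz^n$ along which
\begin{equation*}
a_n=1,\qquad a_1\to+\infty,\qquad a_{i+1}/a_1\to p_i\quad(1\le i\le n-2).
\end{equation*}
Then $-f/a_1\to z\psi(z)$ locally uniformly. By Rouch\'e's theorem, eventually $f$ has exactly one zero in the closed unit disc, and this zero tends to $0$. Since $\psi(1)>0$, eventually $f(1)<0<f(0)$, so this zero is $1/q$ with $q>1$.

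The monic polynomial $x^nf(1/x)$ has constant term $-1$, and all its roots except $q$ lie in the open unit disc. It is irreducible, because a non-constant monic factor not vanishing at $q$ would have a non-zero integer constant term of modulus less than one. Thus $q$ is a Pisot unit of degree $n$, and $f=f_q$. Since $q\to\infty$, the equation $f(1/q)=0$ gives $q/a_1\to1$. Now \eqref{21} shows that $c_i\to p_i$ for $1\le i\le n-2$, and that $0<c_{n-1}=1/q\to0$.

Since the sequence was arbitrary, there exists $\eta>0$ such that every choice of integers with
\begin{equation*}
a_n=1,\qquad a_1\ge1/\eta,\qquad\abs{a_{i+1}-a_1p_i}\le\eta a_1\quad(1\le i\le n-2)
\end{equation*}
gives a Pisot unit $q\le2a_1$ of degree $n$ with the required properties. Different choices give different units, and there are at least $(\eta a_1)^{n-2}$ choices for each $a_1$. We conclude by summing over $a_1\le Q/2$.
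\end{proof}

We also use two classical estimates. The first is van der Corput's inequality for a quadratic phase \cite[Theorem 2.2]{GK1991}.

\begin{proposition}\label{p23}
If $\alpha>0$, $\theta\in\RR$, and $J$ is a set of at most $m$ consecutive integers, then
\begin{equation*}
\sum_{j\in J}\exp\bigl(2\pi\mathrm i(\alpha j^2+\theta j)\bigr)=O\bigl(m\alpha^{1/2}+\alpha^{-1/2}\bigr)
\end{equation*}
with an absolute implied constant.
\end{proposition}

The second is Spencer's theorem \cite{Sp1985} in its rounding form; for the passage from signs to rounding see also \cite{LSV1986}.

\begin{proposition}\label{p24}
Let $\Lambda_1,\ldots,\Lambda_r$ be linear forms in $m\le r$ variables, with coefficients in $[-1,1]$. For every $y\in[0,1]^m$ there exists $s\in\{0,1\}^m$ such that
\begin{equation*}
\Lambda_i(s)-\Lambda_i(y)=O(\sqrt r),\qquad i=1,\ldots,r,
\end{equation*}
with an absolute implied constant.
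\end{proposition}

\subsection{Notations used throughout}\label{ss22}
\begin{itemize}
\item $q$ is a Pisot unit, and $n$ is its degree.
\item $f_q$ is the reversed minimal polynomial of $q$, and $\chi_q=f_q/(1-qz)$.
\item $\ell(q)$ and $G_q$ are the last digit and the complementary factor of a simple $q$.
\item $[P]_t$ is the coefficient of $z^t$ in $P$; it is zero for $t<0$.
\item $\norm{P}$ is the sum of the absolute values of the coefficients of $P$.
\end{itemize}

\section{Definition of compatible pairs, and the corresponding bases}\label{s3}

Let $G$ be a polynomial with non-negative integer coefficients, and let $\psi$ be a real polynomial. We say that $(G,\psi)$ is a \emph{compatible pair} if $G(0)=\psi(0)=1$,
\begin{equation}\label{31}
\re\psi(z)>\frac12\qtq{whenever}\abs z=1,
\end{equation}
and
\begin{equation}\label{32}
[\psi G]_t\in[0,1)\qtq{for all}t\ge1 .
\end{equation}
By the minimum principle the inequality \eqref{31} extends to the closed unit disc, so that $\psi$ has no zeros there.

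Throughout this section we fix a compatible pair, and we write $g_t:=[G]_t$.

\begin{proposition}\label{p31}
If $n\ge\max\{3,\deg\psi+2\}$, then a positive proportion of the Pisot units $q$ of degree $n$ are simple and satisfy $G_q=G$.
\end{proposition}

\begin{proof}
Set $\tilde\psi:=\psi+\gamma(z+\cdots+z^{n-2})$, where $\gamma>0$ is so small that $(G,\tilde\psi)$ is still compatible. Let $q$ be any of the units given by Lemma \ref{l22} for $\tilde\psi$ and a small $\varepsilon>0$. We check the hypothesis of Lemma \ref{l21} (i) for each $t\ge1$.

If one of $g_{t-1},\ldots,g_{t-n+2}$ is non-zero, then $0<[\tilde\psi G]_t<1$. There are finitely many such $t$, so that $0<[\chi_qG]_t<1$ for all of them if $\varepsilon$ is small enough.

Otherwise $[\psi G]_t=g_t$, and therefore $g_t=0$ by \eqref{32}. Then
\begin{equation*}
[\chi_qG]_t=[\chi_q]_{n-1}\,g_{t-n+1}\in[0,\varepsilon G(1)]\subset[0,1)
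\end{equation*}
for small $\varepsilon$.
\end{proof}

To obtain property (F) we modify $\psi$ in a different way. Set
\begin{equation*}
L:=\deg\psi+\deg G+1,
\end{equation*}
and fix $\kappa>0$ such that $\re\psi\ge\frac12+3\kappa$ on the closed unit disc. Choose first $\gamma\in(0,\kappa]$ and then $\rho\in(0,1)$ such that
\begin{equation*}
\gamma G(1)+\max_{t\ge1}[\psi G]_t<1\qtq{and}\frac{\gamma\rho}{1-\rho}>\frac L\kappa ,
\end{equation*}
and introduce the power series
\begin{equation*}
\Psi(z)=\sum_{i\ge0}p_iz^i:=\psi(z)+\frac{\gamma\rho z}{1-\rho z}.
\end{equation*}
Then $p_i=\gamma\rho^i$ for $i>\deg\psi$. Since $\re\frac{\zeta}{1-\zeta}>-\frac12$ for $\abs\zeta<1$, we have
\begin{equation}\label{33}
\re\Psi\ge\frac12+2\kappa\quad\text{on the closed unit disc,}\qtq{and}\Psi(1)>\frac L\kappa+\kappa .
\end{equation}
In particular $1/\Psi$ is holomorphic in a neighbourhood of this disc, so that $\norm{1/\Psi}<\infty$.

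\begin{lemma}\label{l32}
There exists $\varepsilon\in(0,\kappa]$ with the following property. Let $\chi=\sum c_iz^i$ be a real polynomial such that
\begin{equation}\label{34}
c_0=1,\qquad\norm{\chi-\Psi}<\varepsilon,\qquad c_i\ge0\qtq{for all}i>\deg\psi .
\end{equation}
Then $[\chi G]_t\in[0,1)$ for all $t\ge1$, and $\chi$ has no cycles.
\end{lemma}

The first step below is similar to the frequency domain criteria that exclude limit cycles in digital filters \cite{CMP1975}.

\begin{proof}
For $t\ge1$ the numbers
\begin{equation*}
w_t:=[\Psi G]_t=[\psi G]_t+\gamma\sum_{0\le j<t}g_j\rho^{t-j}
\end{equation*}
are positive, and their supremum is less than one. We may therefore fix $\delta\in(0,\kappa]$ such that
\begin{equation}\label{35}
2\delta<1-\rho,\qquad w_t<1-2\delta\quad(t\ge1),\qquad w_t>2\delta\quad(1\le t\le2L).
\end{equation}
Set $K:=\max\{2\norm{1/\Psi},G(1)\}\ge1$ and $\varepsilon:=\delta/K$, and let $\chi$ satisfy \eqref{34}.

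We have $\abs{[\chi G]_t-w_t}\le\varepsilon G(1)\le\delta$ for $t\ge 1$. Hence $[\chi G]_t<1$ for all $t\ge1$, and $[\chi G]_t>0$ for $1\le t<L$. If $t\ge L$, then $[\chi G]_t$ involves only coefficients $c_i$ with $i>\deg\psi$, so it is non-negative. This proves the first assertion.

Assume now that $(u_t)$ is a cycle of $\chi$, and define $e_t$ by \eqref{22}. Set
\begin{equation*}
U:=\max_t\abs{u_t}\qtq{and}v_t:=\sum_{i\ge0}p_iu_{t-i}.
\end{equation*}
Then $\abs{v_t-e_t}\le\varepsilon U$. Since $u_t=\sum_{i\ge0}[1/\Psi]_i\,v_{t-i}$, we get
\begin{equation*}
U\le\frac K2(1+\varepsilon U)\le\frac K2+\frac U2 .
\end{equation*}
Thus $U\le K$, and therefore
\begin{equation}\label{36}
\abs{v_t-e_t}\le\delta\qtq{and}-\delta\le v_t<1+\delta\qtq{for all}t .
\end{equation}
We derive a contradiction in three steps.

\emph{First step: the cycle contains $L$ consecutive zeros.}
Let $\langle\cdot\rangle$ denote the average over a period. By \eqref{33} and \eqref{34} we have $\chi(1)>L/\kappa$, and $\re\chi\ge\frac12+\kappa$ on the unit circle. The discrete Fourier transform of $(e_t)$ is that of $(u_t)$ multiplied by values of $\chi$ at roots of unity. Hence Parseval's identity gives
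\begin{equation*}
\langle u_te_t\rangle\ge\Bigl(\frac12+\kappa\Bigr)\langle u_t^2\rangle .
\end{equation*}
On the other hand, since $0\le e_t<1$ and $u_t$ is an integer,
\begin{equation*}
u_te_t\le\max\{u_t,0\}\le\frac{u_t^2+u_t}2 .
\end{equation*}
It follows that $\langle u_t\rangle\ge2\kappa\langle u_t^2\rangle$, whence
\begin{equation*}
1>\langle e_t\rangle=\chi(1)\langle u_t\rangle\ge2L\langle u_t^2\rangle .
\end{equation*}
If there were no $L$ consecutive zeros, then we would have $\langle u_t^2\rangle\ge1/L$, which is impossible.

Let us call an index $s$ a \emph{start} if $u_{s-L}=\cdots=u_{s-1}=0$ and $u_s\ne0$. Since the cycle is periodic and not identically zero, a start exists.

\emph{Second step: if $s$ is a start, then $u_{s+j}=g_j$ for $0\le j\le2L$.}
For $t\ge s-1$ let
\begin{equation*}
b_t:=\sum_{j<s}p_{t-j}u_j
\end{equation*}
be the contribution to $v_t$ of the terms before $u_s$. In every non-zero summand we have $t-j\ge L>\deg\psi$, so that $p_{t-j}=\gamma\rho^{t-j}$. Hence $b_{t+1}=\rho b_t$. Since $b_{s-1}=v_{s-1}$, this gives
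\begin{equation*}
v_s=u_s+b_s=u_s+\rho v_{s-1}.
\end{equation*}
Using \eqref{35} and \eqref{36} we obtain that
\begin{equation*}
-1<-\delta-\rho(1+\delta)\le u_s\le1+2\delta<2 .
\end{equation*}
As $u_s\ne0$, we have $u_s=1=g_0$. Moreover, $b_s=\rho v_{s-1}\ge-\delta$ and $b_s=v_s-1<\delta$. Therefore $\abs{b_t}\le\delta$ for all $t\ge s$.

Let $1\le j\le2L$, and assume that $u_{s+i}=g_i$ for $0\le i<j$. Then
\begin{equation*}
v_{s+j}=b_{s+j}+w_j+(u_{s+j}-g_j).
\end{equation*}
By \eqref{35} and \eqref{36} it follows that
\begin{equation*}
e_{s+j}-(u_{s+j}-g_j)\in[w_j-2\delta,w_j+2\delta]\subset(0,1).
\end{equation*}
Since $e_{s+j}\in[0,1)$, the integer $u_{s+j}-g_j$ is zero. This completes the induction.

\emph{Third step.}
Fix a start $s$. By the second step the cycle continues from there with the word $g_0\cdots g_{\deg G}$, followed by at least $L$ zeros. The index of the next non-zero term is thus again a start. By induction $u_t\ge0$ for all $t\ge s$, and then for all $t$ by periodicity. Using the last condition in \eqref{34} we conclude that
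\begin{equation*}
e_s=1+\sum_{i>L}c_iu_{s-i}\ge1,
\end{equation*}
which contradicts \eqref{22}.
\end{proof}

\begin{proposition}\label{p33}
For every sufficiently large $n$, a positive proportion of the Pisot units $q$ of degree $n$ have property \textup{(F)} and satisfy $G_q=G$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be given by Lemma \ref{l32}. For all large $n>\deg\psi+2$ the truncation $\Psi_n:=\sum_{i\le n-2}p_iz^i$ satisfies $\norm{\Psi_n-\Psi}<\varepsilon/2$. By \eqref{33} it has no zeros in the closed unit disc. By Lemma \ref{l22}, a positive proportion of the Pisot units of degree $n$ satisfy
\begin{equation*}
\norm{\chi_q-\Psi_n}<\min\{\varepsilon/2,\gamma\rho^n\}\qtq{and}[\chi_q]_{n-1}>0 .
\end{equation*}
For these units $\chi_q$ satisfies \eqref{34}, and we conclude by Lemmas \ref{l32} and \ref{l21}.
\end{proof}

\section{Proof of Theorem \ref{t14}}\label{s4}

Arbitrarily small weights suffice to generate a prescribed word of zeros and ones:

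\begin{lemma}\label{l41}
Let $S=\sum_{j=0}^{m-1}s_jz^j$ with $s_j\in\{0,1\}$ and $s_0=1$, and let $0<\eta<1$. There exists a real polynomial $W$ of degree less than $m$ such that $W(0)=0$, $\norm W<\eta$, and
\begin{equation*}
[(1+W)S]_t\in(0,1)\qtq{for}1\le t<m .
\end{equation*}
\end{lemma}

\begin{proof}
Set
\begin{equation*}
W:=\eta\sum_{i=1}^{m-1}(1-2s_i)\,2^{i-m}z^i ,
\end{equation*}
so that $\norm W<\eta$. For $1\le t<m$ we have
\begin{equation*}
[WS]_t=\eta\sum_{i=1}^t(1-2s_i)\,2^{i-m}s_{t-i}.
\end{equation*}
Since $s_0=1$, the term $i=t$ exceeds in modulus the sum of the others. Hence $[WS]_t\in(0,\eta)$ if $s_t=0$, and $[WS]_t\in(-\eta,0)$ if $s_t=1$. In both cases $0<s_t+[WS]_t<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14}]
Fix $m>\deg S$, put $b:=1/(8m)$, and apply Lemma \ref{l41} with $\eta=b$. Set
\begin{equation*}
\psi:=1+W+b\,(z^m+\cdots+z^{2m}).
\end{equation*}
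Then $\norm{\psi-1}\le(m+2)b<\frac12$, which gives \eqref{31}. The condition \eqref{32} holds for $1\le t<m$ by the lemma. For $m\le t\le2m$ the last group of terms of $\psi$ contributes between $b$ and $bm$ to $[\psi S]_t$, while $\abs{[WS]_t}<b$. For $t>2m$ only this group contributes, and $0\le[\psi S]_t\le bm$. Hence $(S,\psi)$ is compatible, and Proposition \ref{p33} applies.
\end{proof}

\section{Preparation of the proofs of Theorems \ref{t11} and \ref{t12}}\label{s5}

We need a word of zeros and ones, and a sequence of weights with a small Fourier transform that is correlated with this word but not with its shifts. As in the pulse compression technique of radar theory, we take weights with a quadratic phase, whose small autocorrelations are classical. The word is then obtained by rounding.

\begin{lemma}\label{l51}
There is an absolute constant $C\ge1$ with the following property. For every $m\ge1$ there exist $x_0,\ldots,x_{m-1}\in[-1,1]$ and $s_0,\ldots,s_{m-1}\in\{0,1\}$ with $s_0=1$ such that
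\begin{equation}\label{51}
\Bigl\lvert\sum_jx_jz^j\Bigr\rvert\le C\sqrt m\qtq{whenever}\abs z=1,
\end{equation}
and such that the correlations $A_t:=\sum_js_jx_{j-t}$ satisfy
\begin{equation}\label{52}
\Bigl\lvert A_0-\frac m4\Bigr\rvert\le C\sqrt m,\qquad\abs{A_t}\le C\sqrt m\quad(t\ne0),\qquad\Bigl\lvert\sum_js_j-\frac m2\Bigr\rvert\le C\sqrt m .
\end{equation}
Here $x_j=s_j=0$ for $j\notin\{0,\ldots,m-1\}$.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Set $x_j:=\cos(\pi j^2/m)$ for $0\le j<m$. Proposition \ref{p23} with $\alpha=1/(2m)$ shows that
\begin{equation}\label{53}
\sum_{j\in J}x_jz^j=O(\sqrt m)
\end{equation}
for every interval $J$ of integers and every $z$ of modulus one. This contains \eqref{51}.

For $0\le t<m$ we have
\begin{equation*}
2\sum_jx_jx_{j+t}=\sum_{j=0}^{m-t-1}\cos\frac{\pi(2j^2+2jt+t^2)}m+\sum_{j=0}^{m-t-1}\cos\frac{\pi(2jt+t^2)}m .
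\end{equation*}
The first sum on the right is $O(\sqrt m)$ by Proposition \ref{p23} with $\alpha=1/m$. The second sum equals $m$ if $t=0$. If $t>0$, then it is the real part of a geometric sum, so that with $\tau:=\min\{t,m-t\}$ its modulus is at most
\begin{equation*}
\frac{\abs{\sin(\pi t(m-t)/m)}}{\sin(\pi t/m)}
=\frac{\abs{\sin(\pi\tau^2/m)}}{\sin(\pi\tau/m)}
\le\frac{\sqrt{\pi\tau^2/m}}{2\tau/m}<\sqrt m .
\end{equation*}
Therefore
\begin{equation}\label{54}
\sum_jx_j^2=\frac m2+O(\sqrt m)\qtq{and}\sum_jx_jx_{j-t}=O(\sqrt m)\quad(t\ne0).
\end{equation}

Now consider the $2m$ linear forms
\begin{equation*}
\sum_{j=0}^{m-1}y_j\qtq{and}\sum_{j=0}^{m-1}y_jx_{j-t}\quad(\abs t<m)
\end{equation*}
at the point $y_j:=(1+x_j)/2\in[0,1]$. By \eqref{53} and \eqref{54} the first form takes the value $m/2+O(\sqrt m)$, the form with $t=0$ takes the value $m/4+O(\sqrt m)$, and all the others are $O(\sqrt m)$. By Proposition \ref{p24} the same estimates hold at some point $s\in\{0,1\}^m$. Replacing $s_0$ by $1$ changes each form by at most one. Since $A_t=0$ for $\abs t\ge m$, \eqref{52} follows.
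\end{proof}

\begin{proposition}\label{p52}
Let $k\ge1$ be an integer, and put $m:=\lceil(2000\,Ck)^2\rceil$ with the constant $C$ of Lemma \ref{l51}. There exists a compatible pair $(G,\psi)$ such that $G$ has leading coefficient $k$ and $\deg\psi=6m$.
\end{proposition}

\begin{proof}
Let $x_j$, $s_j$ and $A_t$ be given by Lemma \ref{l51}, and set
\begin{equation*}
S:=\sum_{j=0}^{m-1}s_jz^j,\qquad X:=\sum_{j=0}^{m-1}x_jz^{3m-j},\qquad G:=S+kz^{3m}.
\end{equation*}
Then $XS=\sum_{\abs t<m}A_tz^{3m+t}$. Since $C\sqrt m\le m/2000$, it follows from \eqref{52} that $A_0\ge m/5$ and $S(1)\ge m/3$. Put
\begin{equation*}
a:=\frac k{A_0}\qtq{and}b:=\frac1{48m}.
\end{equation*}
Then $0<a\le5k/m$, and the choice of $m$ gives
\begin{equation}\label{55}
aC\sqrt m\le\frac1{400},\qquad ak\le\frac1{400},\qquad b\le\frac1{400}.
\end{equation}
Let $W$ be given by Lemma \ref{l41} for $S$ and $\eta=b/k$, and define
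\begin{equation*}
I:=b\,(z^m+\cdots+z^{6m})\qtq{and}\psi:=1+W-aX+I .
\end{equation*}
Clearly $\psi(0)=G(0)=1$ and $\deg\psi=6m$. On the unit circle we have, by \eqref{51} and \eqref{55},
\begin{equation*}
\abs{\psi-1}\le b+aC\sqrt m+(5m+1)b\le\frac1{400}+\frac1{400}+\frac18<\frac12 .
\end{equation*}
This proves \eqref{31}.

To prove \eqref{32} we write
\begin{equation*}
\psi G=S+WG+IG+R,
\end{equation*}
where, since $aA_0=k$,
\begin{equation*}
R:=kz^{3m}-aXG=-a\sum_{0<\abs t<m}A_tz^{3m+t}-ak\sum_{j=0}^{m-1}x_jz^{6m-j}.
\end{equation*}
The last three terms have the following properties.
\begin{itemize}
\item We have $\abs{[WG]_t}\le k\norm W<b$ for all $t$, and $[WG]_t=0$ for $t\ge4m$.
\item The two sums in $R$ have no common exponent. Hence $\abs{[R]_t}\le1/400$ for all $t$ by \eqref{52} and \eqref{55}. Moreover, $[R]_t=0$ unless $2m<t\le6m$.
\item We have $0\le[IG]_t\le bG(1)\le2mb=1/24$ for all $t$, and $[IG]_t=0$ for $t<m$. Since $s_0=1$, we have $[IG]_t\ge b$ for $m\le t\le6m$. For $2m\le t\le6m$ every coefficient of $S$ contributes, so that $[IG]_t\ge bS(1)\ge1/144$.
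\end{itemize}

If $1\le t<m$, then $[\psi G]_t=[(1+W)S]_t\in(0,1)$ by Lemma \ref{l41}. If $t\ge m$, then $[S]_t=0$, and therefore
\begin{equation*}
[\psi G]_t\le b+\frac1{24}+\frac1{400}<1 .
\end{equation*}
Furthermore,
\begin{equation*}
[\psi G]_t\ge
\begin{cases}
b-b&\text{if }m\le t\le2m,\\
\frac1{144}-b-\frac1{400}&\text{if }2m<t\le6m,\\
0&\text{if }t>6m.
\end{cases}
\end{equation*}
All three bounds are non-negative by \eqref{55}, and \eqref{32} follows.
\end{proof}

\section{Proofs of Theorems \ref{t11} and \ref{t12}}\label{s6}

For the upper bound we use Jensen's formula on a circle whose radius depends on the number of zeros, as in the work of Beaucoup et al. \cite{BBBP1998} on multiple roots.

\begin{proof}[Proof of Theorem \ref{t11} (i)]
Let $d_1\cdots d_N\,0^\infty$ be the greedy expansion of $1$, with $d_N=\ell(q)$, and set
\begin{equation*}
E(x):=\sum_{i=0}^{N-1}T^i(1)\,x^{N-1-i}.
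\end{equation*}
The coefficients of $E$ lie in $[0,1]$, and
\begin{equation*}
(x-q)E(x)=x^N-d_1x^{N-1}-\cdots-d_N .
\end{equation*}
Hence $E(0)=\ell(q)/q$, and $E$ vanishes at the other conjugates $q_2,\ldots,q_n$ of $q$. Since $q$ is a unit, $\abs{q_2\cdots q_n}=1/q$. For $0<r<1$, Jensen's formula and the concavity of the logarithm give
\begin{align*}
\ell(q)\,r^{n-1}
&=E(0)\prod_{j=2}^n\frac r{\abs{q_j}}
\le E(0)\prod_{E(\zeta)=0}\max\Bigl\{1,\frac r{\abs\zeta}\Bigr\}\\
&=\exp\int_0^1\log\abs{E(re^{2\pi\mathrm i\theta})}\,d\theta
\le\Bigl(\int_0^1\abs{E(re^{2\pi\mathrm i\theta})}^2d\theta\Bigr)^{1/2}
\le\frac1{\sqrt{1-r^2}},
\end{align*}
where the zeros are counted with multiplicity. Since $n\ge2$, we may choose $r^2=1-1/n$, and we get
\begin{equation*}
\ell(q)^2\le n\Bigl(1+\frac1{n-1}\Bigr)^{n-1}<en .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t11} (ii) and \ref{t12}]
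Let $(G,\psi)$ be the compatible pair of Proposition \ref{p52}. By \eqref{11}, every simple Pisot unit with $G_q=G$ satisfies $\ell(q)=k$. Since $\deg\psi+2=6m+2\le C_0k^2$ with an absolute constant $C_0$, Theorem \ref{t11} (ii) follows from Proposition \ref{p31}. Theorem \ref{t12} follows from Proposition \ref{p33}.
\end{proof}

\section{Comments and examples}\label{s7}

Our first example illustrates the construction of Section \ref{s4} in a small degree. No claim about (F) is made for it.

\begin{example}\label{e71}
Let
\begin{equation*}
f(z):=1-15z+z^2-2z^3+3z^4-4z^5-2z^6-z^7 .
\end{equation*}
On the unit circle $\abs{f(z)+15z}\le14<\abs{15z}$, and $f(1)<0$. As in the proof of Lemma \ref{l22}, it follows that $f=f_q$ for a Pisot unit $q$ of degree seven. We have
\begin{equation*}
(1+z+z^3)f(z)=1-14z-14z^2-14z^4-8z^6-5z^8-2z^9-z^{10}.
\end{equation*}
The sequence
\begin{equation*}
14,\ 14,\ 0,\ 14,\ 0,\ 8,\ 0,\ 5,\ 2,\ 1,\ 0,\ 0,\ \ldots
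\end{equation*}
is lexicographically larger than each of its proper shifts. By Parry's criterion \cite{P1960} it is the greedy expansion of $1$ in base $q$. Thus $G_q=1+z+z^3$.
\end{example}

\begin{example}\label{e72}
Solomyak \cite{So1994} and Flatto, Lagarias and Poonen \cite{FLP1994} proved that, for a simple base $q$, the roots of $x^N-d_1x^{N-1}-\cdots-d_N$ other than $q$ have modulus at most the Golden Ratio $\varphi$. This constant cannot be lowered for Pisot units with property (F).

Indeed, let $S_j:=1+z+z^3+\cdots+z^{2j+1}$. In the open unit disc these polynomials converge locally uniformly to $1+z/(1-z^2)$, which vanishes at $-1/\varphi$. By Hurwitz's theorem they have zeros tending to $-1/\varphi$. By Theorem \ref{t14} each $S_j$ is the complementary factor of a Pisot unit with property (F), and \eqref{11} then provides roots tending to $-\varphi$.
\end{example}

\begin{remark}\label{r73}
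Two quantitative questions remain open.
\begin{enumerate}[\upshape (i)]
\item Our constant $C_0$ is effective but large. We do not know the smallest degree in which \eqref{12} fails.
\item The geometric tail in Lemma \ref{l32} increases the degree. We do not know whether the last digit can reach the order $\sqrt n$ among the Pisot units of degree $n$ with property (F).
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{A2000} S. Akiyama, \emph{Cubic Pisot units with finite beta expansions}, in: Algebraic Number Theory and Diophantine Analysis (Graz, 1998), de Gruyter, Berlin, 2000, 11--26.

\bibitem{A2002} S. Akiyama, \emph{On the boundary of self affine tilings generated by Pisot numbers}, J. Math. Soc. Japan 54 (2002), 283--308.

\bibitem{ABBPT2005} S. Akiyama, T. Borb\'ely, H. Brunotte, A. Peth\H{o}, J. M. Thuswaldner, \emph{Generalized radix representations and dynamical systems I}, Acta Math. Hungar. 108 (2005), 207--238.

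\bibitem{ABPT2008} S. Akiyama, H. Brunotte, A. Peth\H{o}, J. M. Thuswaldner, \emph{Generalized radix representations and dynamical systems IV}, Indag. Math. (N.S.) 19 (2008), 333--348.

\bibitem{AG2005} S. Akiyama, N. Gjini, \emph{Connectedness of number theoretic tilings}, Discrete Math. Theor. Comput. Sci. 7 (2005), 269--312.

\bibitem{Ba2002} F. Bassino, \emph{Beta-expansions for cubic Pisot numbers}, in: LATIN 2002, Lecture Notes in Comput. Sci. 2286, Springer, Berlin, 2002, 141--152.

\bibitem{BBBP1998} F. Beaucoup, P. Borwein, D. W. Boyd, C. Pinner, \emph{Multiple roots of $[-1,1]$ power series}, J. London Math. Soc. (2) 57 (1998), 135--147.

\bibitem{Be1977} A. Bertrand, \emph{D\'eveloppements en base de Pisot et r\'epartition modulo $1$}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 419--421.

\bibitem{Bo1996} D. W. Boyd, \emph{On beta expansions for Pisot numbers}, Math. Comp. 65 (1996), 841--860.

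\bibitem{CMP1975} T. Claasen, W. F. G. Mecklenbr\"auker, J. B. H. Peek, \emph{Frequency domain criteria for the absence of zero-input limit cycles in nonlinear discrete-time systems, with applications to digital filters}, IEEE Trans. Circuits and Systems 22 (1975), 232--239.

\bibitem{FLP1994} L. Flatto, J. C. Lagarias, B. Poonen, \emph{The zeta function of the beta transformation}, Ergodic Theory Dynam. Systems 14 (1994), 237--266.

\bibitem{FS1992} C. Frougny, B. Solomyak, \emph{Finite beta-expansions}, Ergodic Theory Dynam. Systems 12 (1992), 713--723.

\bibitem{GK1991} S. W. Graham, G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, Cambridge, 1991.

\bibitem{H1996} M. Hollander, \emph{Linear numeration systems, finite beta expansions, and discrete spectrum of substitution dynamical systems}, Ph.D. thesis, University of Washington, 1996.

\bibitem{LSV1986} L. Lov\'asz, J. Spencer, K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. 7 (1986), 151--160.

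\bibitem{P1960} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{R1957} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.

\bibitem{Sc1980} K. Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. 12 (1980), 269--278.

\bibitem{So1994} B. Solomyak, \emph{Conjugates of beta-numbers and the zero-free domain for a class of analytic functions}, Proc. London Math. Soc. (3) 68 (1994), 477--498.

\bibitem{Sp1985} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. 289 (1985), 679--706.

\bibitem{T1989} W. P. Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium Lectures, 1989.

\end{thebibliography}

\end{document}
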